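\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{A UNIFORMLY CONVEX HEREDITARILY INDECOMPOSABLE BANACH SPACE ISOMETRIC TO ITS DUAL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a hereditarily indecomposable Banach space can be isomorphic to its dual. The example is uniformly convex, and the isomorphism is an isometry, given by a symmetric or by a symplectic form. We use Ferenczi's method of coding analytic functions \cite{F1}, in an interpolation family which places a Gowers--Maurey norm and its dual norm at opposite points of a circle.
\end{abstract}

\paragraph{Introduction}

An infinite dimensional Banach space is {\em hereditarily indecomposable} (H.I.) if any two of its infinite dimensional subspaces contain unit vectors arbitrarily close to each other. The first such space is due to Gowers and Maurey \cite{GM}, and the first uniformly convex one to Ferenczi \cite{F1}. This article deals with the following question: can an H.I. space be isomorphic to its dual?

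The dual of a reflexive H.I. space may be H.I. \cite{F2}, may contain $\ell_p$ \cite{AF}, or may be saturated with unconditional sequences \cite{AT}. To our knowledge, no H.I. space isomorphic to its dual was known, with or without uniform convexity. The usual constructions are one-sided. In \cite{GM} and \cite{F1}, sums of blocks behave up to a logarithm as in $\ell_p$ for some $p<2$, so that in the dual they behave as in $\ell_{p'}$. An upper or a lower $\ell_2$-estimate on blocks does not help, since a reflexive space with such an estimate contains $\ell_2$ as soon as it is isomorphic to its dual. As for the familiar self-dual spaces, $Y\oplus Y^*$ is decomposable, and the symplectic space of Kalton and Swanson \cite{KS} contains $\ell_2$.

\paragraph{Theorem}
{\em There are a complex Banach space $X$ and a bilinear form $\la\cdot,\cdot\ra$ on $X$ such that:

(a) $X$ is uniformly convex;

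(b) $x\mapsto\la x,\cdot\ra$ is an isometry of $X$ onto $X^*$;

(c) $X$ is hereditarily indecomposable, even as a real space.

\noindent The form can be chosen symmetric, and it can be chosen alternating.}

\medskip
Taking the real part of the form gives the same theorem over $\R$. (A complex space which is H.I. over $\R$ was first constructed in \cite{F3}.)

The main idea comes from \cite{F1}. There the Maurey--Rosenthal coding \cite{MR} is applied to analytic functions instead of functionals, and it produces a family of norms on the boundary of a domain. The interpolated space stays H.I., and it gets uniform convexity from another part of the boundary. We put such a family on one arc of the circle, the dual family on the opposite arc, and $\ell_2$ elsewhere. Self-duality is then automatic. For lattices the two arcs would cancel and give $\ell_2$; Odell and Schlumprecht \cite{OS} used this factorization of $\ell_2$, through the space of \cite{S} and its dual, to distort Hilbert space. Here the conditional part of the norm survives the cancellation.

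The price is that James' blocking argument \cite{J}, which provides the averages in \cite{GM} and \cite{F1}, no longer applies: passing to a finer partition increases the norm on one arc and decreases it on the other. The new ingredient is a two-sided substitute, Proposition 2. Its proof is a finite form of Grothendieck's interchange of limits, carried out on the Hilbertian arcs and transferred by analyticity. The weights in Section 2 are of the kind used in \cite{AD}, and the estimates there are versions of standard ones \cite{GM,ATd}; we prove what we need.

\section{A class of uniformly convex self-dual spaces}

\subsection{Definitions}

Let $V$ be either $\C$ with the form $b(u,v)=uv$, or $\C^2$ with the form $b(u,v)=u_1v_2-u_2v_1$. The first choice leads to a symmetric form and the second to an alternating one; the proofs do not distinguish between them. We give $V$ its Euclidean norm. We write $c_{00}$ for the finitely supported sequences in $V$, with the usual norms $|\cdot|_1$, $|\cdot|_2$, $|\cdot|_\infty$, and we put
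\[ \la x,y\ra=\sum_i b(x_i,y_i). \]
For an interval $E$ of $\N$, $Ex$ is the restriction of $x$ to $E$. The smallest interval supporting $x$ is $\ran x$. We write $E<E'$ if $\max E<\min E'$, and vectors are {\em successive} if their ranges are ordered in this way. A {\em block subspace} is the span {\em over $\R$} of an infinite sequence of successive non-zero vectors.

A seminorm $p$ on $c_{00}$ is {\em bimonotone} if $p(Ex)\le p(x)$ for all intervals $E$. If $p$ is a bimonotone norm, its dual norm is
\[ p^*(y)=\sup\{|\la x,y\ra| : p(x)\le 1\}, \]
and the supremum is attained at some $x$ with $\ran x\subset\ran y$. Let $\mathcal N$ be the class of bimonotone norms $p$ such that $|\cdot|_\infty\le p\le|\cdot|_1$. For $p\in\mathcal N$ and $n\ge1$, set
\[ p^{(n)}(x)=\sup\Big\{\sum_{l=1}^n p(E_lx) : E_1<\dots<E_n\Big\}. \]
Both $p^*$ and $p^{(n)}$ belong to $\mathcal N$, and $p^{(n)}$ increases with $n$, starting from $p^{(1)}=p$.

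The unit circle $\T$ carries its normalized Lebesgue measure. Let
\[ A=\{e^{it}:0\le t<\pi/2\},\qquad B=\T\setminus(A\cup -A). \]
Thus $A$ and $-A$ have measure $1/4$, and $B=-B$ has measure $1/2$. The mean of a function over a set $C\subset\T$ is denoted by $\E_C$. Let $\mathcal H$ be the space of bounded analytic functions on the unit disc with values in $Ec_{00}$ for some finite interval $E$. The smallest such $E$ is $\ran F$. We identify $F\in\mathcal H$ with its boundary values.

A {\em family} is a collection $p=(p_\zeta)_{\zeta\in A}$ of norms in $\mathcal N$ such that $\zeta\mapsto p_\zeta(x)$ is Borel for every $x$. Inequalities between families, and the operations $p^*$ and $p^{(n)}$, are understood pointwise. Given two families $p$ and $q$, let $[p,q](x)$ be the infimum of the numbers $c$ for which there is $F\in\mathcal H$ with $F(0)=x$ and, almost everywhere,
\begin{equation}\label{bound}
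 p_\zeta(F(\zeta))\le c,\quad q_\zeta^*(F(-\zeta))\le c\quad(\zeta\in A),
 \qquad |F(\zeta)|_2\le c\quad(\zeta\in B).
\end{equation}
Finally, $X_p$ is the completion of $c_{00}$ under $\|\cdot\|=[p,p]$.

\subsection{Properties of $X_p$}

We use the following result of Coifman, Cwikel, Rochberg, Sagher and Weiss \cite{CC1,CC2}.

\paragraph{Theorem 1}
{\em Let $(N_\zeta)_{\zeta\in\T}$ be a measurable family of norms on $\C^n$, uniformly equivalent to the Euclidean norm. Then
\[ N_0(x)=\inf\{\operatorname{ess\,sup}N_\zeta(F(\zeta)) : F\in H^\infty(\C^n),\ F(0)=x\} \]
is a norm, and the infimum is attained. The dual of $N_0$, for the bilinear pairing, is obtained by the same formula from the dual norms $N_\zeta^*$.}

\paragraph{Lemma 1}
{\em Let $p$ and $q$ be families. Then $[p,q]\in\mathcal N$, and:

(a) for each $x$ there is $F$ with $F(0)=x$ and $\ran F\subset\ran x$ which satisfies (\ref{bound}) with $c=[p,q](x)$; we call it {\em minimal} for $x$;

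(b) $[p,q]^*=[q,p]$;

(c) for every $F\in\mathcal H$,}
\[ [p,q](F(0))^4\le \E_A\,p_\zeta(F(\zeta))\cdot\E_A\,q_\zeta^*(F(-\zeta))\cdot\E_B\,|F(\zeta)|_2^2 . \]

{\em Proof } Constant functions give $[p,q]\le|\cdot|_1$, and the maximum principle gives $[p,q]\ge|\cdot|_\infty$. Replacing $F$ by $EF$ preserves (\ref{bound}). So $[p,q]$ is bimonotone and can be computed in any $Ec_{00}$ containing $x$. Theorem 1 now gives (a). It also shows that $[p,q]^*$ is associated with $p_\zeta^*$ at $\zeta\in A$, with $q_\zeta$ at $-\zeta$, and with $|\cdot|_2$ on $B$. The change of variable $\zeta\mapsto-\zeta$ turns this into the definition of $[q,p]$, which proves (b).

For (c), let $w$ be the function on $\T$ given by the three left-hand sides in (\ref{bound}). Let $O$ be an outer function of modulus $(w+\epsilon)^{-1}$. Using $OF/O(0)$ and letting $\epsilon\to0$, we get $[p,q](F(0))\le\exp\int\log w$. It remains to apply Jensen's inequality to $w$ on $A$ and on $-A$, and to $w^2$ on $B$. \hfill$\square$

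\paragraph{Proposition 1}
{\em The space $X_p$ is uniformly convex, and $x\mapsto\la x,\cdot\ra$ is an isometry of $X_p$ onto $X_p^*$. Successive vectors satisfy}
\begin{equation}\label{lower}
 \sum_l\|x_l\|^4\le\Big\|\sum_l x_l\Big\|^4 .
\end{equation}

{\em Proof } Let $x,y\in c_{00}$ have norm at most $1$, with minimal functions $F,G$. By Lemma 1(c) and the parallelogram law,
\[ \Big\|\frac{x+y}2\Big\|^4+\Big\|\frac{x-y}2\Big\|^4
 \le\E_B\Big(\Big|\frac{F+G}2\Big|_2^2+\Big|\frac{F-G}2\Big|_2^2\Big)\le1 . \]
So $X_p$ is uniformly convex, hence reflexive. By Lemma 1(b) the map $x\mapsto\la x,\cdot\ra$ is isometric. Its range separates the points of a reflexive space, so it is onto. Finally, suppose that $\sum x_l$ has norm $1$ and minimal function $F$, and let $E_l=\ran x_l$. Lemma 1(c) gives $\|x_l\|^4\le\E_B|E_lF|_2^2$, and we sum over $l$. \hfill$\square$

\subsection{Pairs of averages}

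We look for a vector of a given block subspace and a functional almost norming it, both of which behave on $A$ like $\ell_1^n$-averages. Two elementary lemmas are needed first.

\paragraph{Lemma 2}
{\em For each $\eta>0$ there is $D$ with the following property. If $v_1,\dots,v_D$ lie in the unit ball of a Hilbert space, there are an index $c$, a convex combination $v'$ of $(v_a)_{a<c}$ and a convex combination $v''$ of $(v_a)_{a>c}$ such that $\|v'-v''\|\le\eta$.}

\medskip
{\em Proof } Take $D=3^K$ with $K\ge4/\eta^2$. For an interval $J\subset[1,D]$, let $v_J$ be the point of least norm in the convex hull of $(v_a)_{a\in J}$. Let $\mu_k$ be the maximum of $\|v_J\|^2$ over the intervals of length $3^k$. Since $0\le\mu_k\le1$, there is $k<K$ with $\mu_k-\mu_{k+1}\le1/K$. Choose $J$ of length $3^{k+1}$ with $\|v_J\|^2=\mu_{k+1}$. Let $v',v''$ be the points associated with the first and last thirds of $J$, and take $c$ in the middle third. Then
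\[ \|v'-v''\|^2=2\|v'\|^2+2\|v''\|^2-4\Big\|\frac{v'+v''}2\Big\|^2\le4(\mu_k-\mu_{k+1})\le\eta^2 . \]
\hfill$\square$

\paragraph{Lemma 3}
{\em For each $M\ge1$ there is $\eta>0$ with the following property. Let $h',h''\in H^\infty$ be bounded by $M$. Suppose that $|h'|\le1$ a.e. outside $A$, that $|h''|\le1$ a.e. outside $-A$, and that $\E_B|h'-h''|\le\eta$. Then $|h'(0)|\le2$.}

\medskip
{\em Proof } Otherwise take counterexamples with $\eta\to0$, and pass to weak$^*$ limits $h'$ and $h''$. These satisfy the same bounds, $|h'(0)|\ge2$, and $h'=h''$ a.e. on $B$. Since $B$ has positive measure, $h'=h''$. Hence $|h'|\le1$ a.e. on $\T$, a contradiction. \hfill$\square$

\medskip
The norm $[p,q]$ increases with $p$ and decreases with $q$. The next lemma says that along a long bounded chain it cannot keep jumping across the diagonal.

\paragraph{Lemma 4}
{\em For each $M\ge1$ there is $d=d(M)$ with the following property. If $q^0\le q^1\le\dots\le q^d\le Mq^0$ are families and $x\in c_{00}$, there is $a<d$ such that}
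\[ [q^{a+1},q^a](x)\le4\,[q^a,q^{a+1}](x). \]

{\em Proof } Take $\eta$ from Lemma 3, then $D$ from Lemma 2. Suppose that the conclusion fails for some $x$. The numbers $[q^a,q^{a+1}](x)$ are within a factor $M$ of $[q^0,q^0](x)$. So if $d$ is large in terms of $M$ and $D$, there is a set $S$ of $D$ indices on which they all lie in one interval $[u,2u]$. After scaling $x$ we may assume that $u=1/2$.

For $a\in S$, let $F_a$ be minimal for $x$ with respect to $[q^a,q^{a+1}]$. For $c\in S$ we have $[q^{c+1},q^c](x)>2$. By Lemma 1(b) there is $w_c$ with $[q^c,q^{c+1}](w_c)=1$ and $\la x,w_c\ra>2$. Let $G_c$ be minimal for $w_c$ with respect to $[q^c,q^{c+1}]$. The function
\[ h_{a,c}(\zeta)=\la F_a(\zeta),G_c(-\zeta)\ra \]
is analytic, $h_{a,c}(0)>2$, and $|h_{a,c}|\le1$ on $B$. For almost every $\zeta\in A$,
\[ |h_{a,c}(\zeta)|\le q^{c+1}_\zeta(F_a(\zeta)),\qquad |h_{a,c}(-\zeta)|\le q_\zeta^{a+1}(G_c(\zeta)). \]
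Both right-hand sides are at most $M$. The first is at most $1$ if $a>c$, and the second is at most $1$ if $a<c$.

Apply Lemma 2 to the restrictions of the $F_a$, $a\in S$, to $B$. We get $c\in S$ and convex combinations $F'$ of $(F_a)_{a<c}$ and $F''$ of $(F_a)_{a>c}$ with $\E_B|F'-F''|_2^2\le\eta^2$. The functions $h'(\zeta)=\la F'(\zeta),G_c(-\zeta)\ra$ and $h''(\zeta)=\la F''(\zeta),G_c(-\zeta)\ra$ satisfy the hypotheses of Lemma 3. But $h'(0)>2$. \hfill$\square$

\paragraph{Proposition 2}
{\em For all positive integers $M$ and $n$ there is an integer $R=R(M,n)$ with the following property. Let $p$ be a family with $p^{(R)}\le Mp$, let $Y$ be a block subspace and let $r_0\in\N$. Then there are $F,G\in\mathcal H$, with ranges beyond $r_0$, such that
\[ F(0)\in Y,\qquad \la F(0),G(0)\ra\ge1/12, \]
and such that $F$ and $G$ both satisfy (\ref{bound}) with $c=1$ for the pair $(p^{(n)},p)$.}

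\medskip
{\em Proof } Let $d=d(M)$. Define
\[ \nu_0=1,\qquad \delta_a=\frac1{32\nu_aM^2},\qquad \nu_{a+1}=n(\delta_a^{-4}+1),\qquad R=\nu_d . \]
Let $x$ be a sum of successive vectors of $Y$ of norm $1$ in $X_p$, lying beyond $r_0$. By (\ref{lower}) we may take so many terms that $\|x\|\ge1/\delta_a$ for all $a<d$.

Apply Lemma 4 to $x$ and to the families $q^a=p^{(\nu_a)}$. Fix the resulting $a$, write $\nu=\nu_a$ and $\delta=\delta_a$, and let $U=[q^{a+1},q^a]$. Put $x'=x/U(x)$. Since $U^*(x')\ge1/4$, there is $w$ with $\ran w\subset\ran x$ such that
\[ U(x')=U(w)=1,\qquad \la x',w\ra\ge1/4 . \]
The norm $U$ is within a factor $M$ of $\|\cdot\|$, so $\|x'\|\le M$ and $\|w\|\le M$.

Group the terms of $x$ from left to right, closing a group as soon as its norm reaches $\delta\|x\|$. This gives a partition $E_1<\dots<E_r$ of $\ran x$ with $E_lx'\in Y$ and $\|E_lx'\|\le2\delta M$. By (\ref{lower}), $r\le\delta^{-4}+1$. Hence $nr\le\nu_{a+1}$.

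Let $\Phi$ be minimal for $x'$ or for $w$, with respect to $U$, and put
\[ \alpha_l=\E_A\,p^{(n)}_\zeta(E_l\Phi(\zeta)),\qquad
 \beta_l=\E_A\,p^*_\zeta(E_l\Phi(-\zeta)),\qquad
 \gamma_l=\E_B\,|E_l\Phi|_2^2 . \]
Clearly $\sum\gamma_l\le1$, and $\sum\alpha_l\le1$ because $nr\le\nu_{a+1}$. We claim that
\[ \sum_l(\beta_l-1)_+\le\nu . \]
Indeed, for almost every $\zeta\in A$, $\Phi(-\zeta)$ lies in the dual ball of $p_\zeta^{(\nu)}$. On a finite range, this ball is the convex hull of the sums $f$ of at most $\nu$ successive vectors from the ball of $p_\zeta^*$. For such a sum, $p_\zeta^*(E_lf)$ is at most the number of terms whose range meets $E_l$. Therefore $\sum_l(p_\zeta^*(E_lf)-1)_+\le\nu$. The claim follows by convexity.

Call $l$ {\em good} if $\beta_l\le2$ for both choices of $\Phi$. At most $2\nu$ indices are not good. By Proposition 1 each of them contributes at most $\|E_lx'\|\,\|w\|\le2\delta M^2$ to $\la x',w\ra$, so together they contribute at most $1/8$. Thus
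\[ \sum_{l\ \rm good}|\la E_lx',E_lw\ra|\ge\frac18 . \]
Let $W=[p^{(n)},p]$. For good $l$, Lemma 1(c) gives $W(E_l\Phi(0))^2\le\sqrt{2\alpha_l\gamma_l}$, and the sum of these numbers is at most $\sqrt2$. By the Cauchy--Schwarz inequality,
\[ \sum_{l\ \rm good}W(E_lx')\,W(E_lw)\le\sqrt2 . \]
Since $8\sqrt2<12$, there is $l$ with $|\la E_lx',E_lw\ra|>W(E_lx')W(E_lw)/12$. Normalize $E_lx'$ and $E_lw$ in $W$, multiply the second by a suitable scalar of modulus $1$, and take their minimal functions. \hfill$\square$

\section{Construction of the space $X$}

\subsection{Construction of the norms $p_\zeta$}

Put $n_0=1$, $m_1=4$ and $m_2=16$. We choose integers in the order $n_1,m_3,n_2,m_4,\dots$. Given $n_{j-1}$, fix $\kappa_j\in(0,1)$ with $n_{j-1}^{1-\kappa_j}\le2$. Then take $n_j$, and afterwards $m_{j+2}$, so large that
\begin{equation}\label{param}
\begin{gathered}
 n_j\ge\max\{n_{j-1},\,m_j^2,\,R(m_j,n_{j-1})\},\qquad
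 n_{j-1}\,n_j^{\kappa_j}\le n_j/m_{j+1},\\
 m_{j+2}\ge\max\{m_{j+1}^2,\,n_j^2\}.
\end{gathered}
\end{equation}

Let $\mathcal P\subset\mathcal H$ be the countable set of non-zero polynomials whose coefficients have coordinates in $\mathbb Q+i\mathbb Q$. Fix an injective map $\sigma$, defined on the tuples $(s,P_1,\dots,P_i)$ with $s$ odd, $i\ge0$ and $P_1,\dots,P_i\in\mathcal P$. Its values are even integers, and we require $\sigma(s,\dots)\ge s+3$.

\paragraph{Definition 1}
For $s$ odd, an {\em $s$-special sequence} is a sequence $P_1,\dots,P_{n_s}$ in $\mathcal P$ with successive ranges. Its {\em weights} are the integers
\[ \sigma_i=\sigma(s,P_1,\dots,P_{i-1}),\qquad 1\le i\le n_s . \]
By (\ref{param}), $n_{\sigma_i}\ge m_{\sigma_i}\ge n_s^2$.

\medskip
To a family $p$ we associate seminorms $p_{\zeta,j}$ for $\zeta\in A$ and $j\ge1$. For $j$ even, let
\[ p_{\zeta,j}=\frac1{m_j}\,p_\zeta^{(n_j)} . \]
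This is a norm. An $s$-special sequence is {\em active at $\zeta$} if $p^*_{\zeta,\sigma_i}(P_i(-\zeta))<1$ for every $i$. For $s$ odd, let
\[ p_{\zeta,s}(x)=\frac1{m_s}\sup\Big|\sum_{i=1}^{n_s}\la Ex,P_i(-\zeta)\ra\Big| . \]
The supremum is over all intervals $E$ and all $s$-special sequences active at $\zeta$, and it is $0$ if there are none. All the $p_{\zeta,j}$ are bimonotone. They are Borel in $\zeta$, since all the suprema involved can be taken over countable sets.

\paragraph{Lemma 5}
{\em There is a family $p$ such that, for all $\zeta\in A$ and $x\in c_{00}$,
\begin{equation}\label{implicit}
 p_\zeta(x)=\max\Big\{|x|_\infty,\ \sup_jp_{\zeta,j}(x)\Big\}.
\end{equation}
For this family and every $j$,}
\begin{equation}\label{upper}
 p_{\zeta,j}(x)\le\frac1{m_j}\,p^{(n_j)}_\zeta(x)\le\frac{|x|_1}{m_j}.
\end{equation}

{\em Proof } For any family $p$, denote the right-hand side of (\ref{implicit}) by $\Psi(p)_\zeta(x)$. If a special sequence is active at $\zeta$, then
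\begin{equation}\label{active}
 |\la Ex,P_i(-\zeta)\ra|\le p_{\zeta,\sigma_i}\big((E\cap\ran P_i)x\big).
\end{equation}
So $p_{\zeta,j}\le|\cdot|_1$ for all $j$, and $\Psi(p)$ is a family. When $p$ increases, the even norms increase and more sequences become active. Hence $\Psi$ preserves the order.

The iterates of $\Psi$, starting from $|\cdot|_\infty$, therefore increase to a family $p$. The even norms converge, uniformly on bounded sets of vectors with a given finite range, and so do their dual norms. Thus a sequence which is active at $\zeta$ for $p$ is already active for one of the iterates. It follows that the odd seminorms converge too, and $\Psi(p)=p$. Finally, (\ref{upper}) holds by definition for $j$ even. For $j$ odd it follows from (\ref{active}) and $p_{\zeta,\sigma_i}\le p_\zeta$. \hfill$\square$

\paragraph{Definition of $X$}
From now on $p$ is the family of Lemma 5, and $X=X_p$. Proposition 1 gives parts (a) and (b) of the Theorem.

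We record a consequence of the definitions. If $j$ is even and $f_1,\dots,f_N$ are successive, with $N\le n_j$ and $p_\zeta^*(f_l)\le1$, then
\begin{equation}\label{dualsum}
 p_\zeta^*\Big(\sum_lf_l\Big)\le p_{\zeta,j}^*\Big(\sum_lf_l\Big)\le m_j .
\end{equation}

\subsection{Rapidly increasing sequences}

\paragraph{Definition 2}
Let $\zeta\in A$. Vectors $x_1,\dots,x_N$, possibly zero, form a {\em R.I.S. at $\zeta$} if there are finite intervals $I_1<\dots<I_N$ and integers $j_1<\dots<j_N$ such that
\[ \ran x_i\subset I_i,\qquad p_\zeta(x_i)\le1,\qquad p_{\zeta,h}(x_i)\le1/m_h\ \text{ for }h<j_i, \]
and $\max I_{i-1}\le m_{j_i}$ for $i\ge2$. For an interval $J\subset[1,N]$, we write $x_J=\sum_{i\in J}x_i$.

\paragraph{Lemma 6}
{\em Let $x_1,\dots,x_N$ be a R.I.S. at $\zeta$, with sum $x$.

(a) For all $h$ and $J$, $p_{\zeta,h}(x_J)\le|J|/m_h+2$.

(b) Let $N=n_j$, $\theta\ge1/m_{j+1}$ and $K\ge2$. Suppose that $p_{\zeta,h}(x_J)\le\theta|J|+K$ for all $J$ and all $h\ge j$. Then}
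\[ p_\zeta(x)\le(K+1)\theta n_j,\qquad
 p_{\zeta,h}(x)\le(2K+3)\frac{\theta n_j}{m_h}\quad(h<j). \]

{\em Proof } (a) Let $i_0$ be the last index with $j_{i_0}\le h$, if there is one. The terms with $i<i_0$ have a total $\ell_1$-norm of at most $m_{j_{i_0}}\le m_h$. By (\ref{upper}) they contribute at most $1$. The term $i_0$ contributes at most $1$, and every other term at most $1/m_h$.

(b) Write $\kappa=\kappa_j$. Let $\lambda\ge0$ be the least number such that $p_\zeta(x_J)\le\theta|J|+\lambda|J|^\kappa$ for all non-empty $J$.

Let $h<j$, and let $E_1<\dots<E_{n_h}$ be intervals. Let $J_l$ be the set of $i\in J$ with $I_i\subset E_l$. Then $E_lx_J$ is the sum of $x_{J_l}$ and of at most two vectors of norm at most $1$. By concavity, $\sum_l|J_l|^\kappa\le n_h^{1-\kappa}|J|^\kappa\le2|J|^\kappa$. So (\ref{upper}) gives
\begin{equation}\label{small}
 m_h\,p_{\zeta,h}(x_J)\le\theta|J|+2\lambda|J|^\kappa+2n_{j-1}.
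\end{equation}
We have $m_h\ge4$ and $|x_J|_\infty\le1$. Combining (\ref{small}) with the hypothesis and with (\ref{implicit}), we obtain
\[ \lambda\le\max\{K,\ \lambda/2+n_{j-1}\}. \]
Hence $\lambda\le Kn_{j-1}$. By (\ref{param}), $\lambda n_j^\kappa\le K\theta n_j$ and $n_{j-1}\le\theta n_j$. The two estimates follow from the definition of $\lambda$ and from (\ref{small}). \hfill$\square$

\subsection{Exact functions}

\paragraph{Definition 3}
Let $j$ be even. A vector $u$ is {\em $j$-exact at $\zeta$} if
\[ p_\zeta(u)\le1\qquad\text{and}\qquad p_{\zeta,h}(u)\le1/m_{\min(h,j)}\quad\text{for all }h\ne j . \]
Let $\mathcal E_j$ be the set of $F\in\mathcal H$ such that, almost everywhere:

(E1) $F(\zeta)$ is $j$-exact at $\zeta$, for $\zeta\in A$;

(E2) $p^*_{\zeta,j}(F(-\zeta))\le1$, for $\zeta\in A$;

(E3) $|F(\zeta)|_2\le1$, for $\zeta\in B$.

\medskip
The set $\mathcal E_j$ is convex, and it is stable under multiplication by the unit ball of $H^\infty$. Condition (E2) implies $p_\zeta^*(F(-\zeta))\le1$. So for $F,G\in\mathcal E_j$, the analytic function $\la F(\zeta),G(-\zeta)\ra$ is bounded by $1$.

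\paragraph{Lemma 7}
{\em Let $c=1/1200$. Let $j$ be even, let $Y$ be a block subspace and let $r_0\in\N$. There are $F,G\in\mathcal E_j$, with ranges beyond $r_0$, such that}
\[ F(0)\in Y,\qquad \la F(0),G(0)\ra\ge c,\qquad
 \int_\T|\la G(\zeta),G(-\zeta)\ra|\le n_j^{-1/2}. \]

{\em Proof } For every even $i$ we have $p^{(n_i)}\le m_ip$ and $n_i\ge R(m_i,n_{i-1})$. So Proposition 2 applies with $M=m_i$ and $n=n_{i-1}$. By (\ref{upper}), the values on $A$ of the two functions it provides satisfy $p_{\zeta,h}\le1/m_h$ for all $h<i$.

Put $N=n_j$. We use this $N$ times, each time with a larger $i$ and further out. We obtain pairs $F_l,G_l$ with ranges in successive intervals $I_l$ beyond $r_0$, such that
\[ F_l(0)\in Y,\qquad\la F_l(0),G_l(0)\ra\ge1/12 . \]
All these functions satisfy (\ref{bound}) with constant $1$ for the pair $(p,p)$. For almost every $\zeta\in A$, both $(F_l(\zeta))_l$ and $(G_l(\zeta))_l$ are R.I.S. at $\zeta$.

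Let $\phi$ be the outer function, positive at $0$, whose modulus is $m_j/N$ on $A$, $1/m_j$ on $-A$, and $N^{-1/2}$ on $B$. Then
\[ \phi(0)=N^{-1/2},\qquad |\phi(\zeta)\phi(-\zeta)|=1/N\quad\text{a.e. on }\T . \]
We claim that $\frac17\phi\sum_l\lambda_lF_l$ and $\frac17\phi\sum_l\lambda_lG_l$ belong to $\mathcal E_j$ whenever $|\lambda_l|\le1$. Condition (E3) is clear, and (E2) follows from (\ref{dualsum}). For (E1), let $x$ be the value at $\zeta\in A$ of one of the two sums, without the factor $\phi/7$. By Lemma 6(a), Lemma 6(b) applies with $\theta=1/m_j$ and $K=2$. It gives
\[ p_\zeta(x)\le\frac{3N}{m_j},\qquad p_{\zeta,h}(x)\le\frac{7N}{m_jm_h}\quad(h<j). \]
For $h>j$, Lemma 6(a) and (\ref{param}) give $p_{\zeta,h}(x)\le N/m_h+2\le3N/m_j^2$. This proves the claim.

The functions $g_l(\zeta)=\la G_l(\zeta),G_l(-\zeta)\ra$ are bounded by $1$. So there are signs $\epsilon_l$ with $\|\sum\epsilon_lg_l\|_{L_2(\T)}\le\sqrt N$. After changing all of them if necessary, at least half are equal to $1$. Let $\lambda_l=1$ if $\epsilon_l=1$, and let $\lambda_l$ be a square root of $-1$ otherwise. Put
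\[ F=\frac\phi7\sum_{\epsilon_l=1}F_l,\qquad G=\frac\phi7\sum_{l=1}^N\lambda_lG_l . \]
Then $F(0)$ is a real combination of the $F_l(0)$, so it lies in $Y$. Also $\la F(0),G(0)\ra\ge1/(49\cdot24)\ge c$. Finally,
\[ |\la G(\zeta),G(-\zeta)\ra|=\frac1{49N}\Big|\sum_l\epsilon_lg_l(\zeta)\Big|, \]
which gives the last estimate. \hfill$\square$

\paragraph{Lemma 8}
{\em Let $s$ be odd and $k=n_s$. Let $P_1,\dots,P_k$ be an $s$-special sequence with weights $\sigma_1<\dots<\sigma_k$. Let $I_1<\dots<I_k$ be finite intervals with $\ran P_i\subset I_i$ and $\max I_{i-1}\le m_{\sigma_i}$. Let $\zeta\in A$, and let $u_i$ be $\sigma_i$-exact at $\zeta$, with $\ran u_i\subset I_i$. Then}
\[ p_\zeta\Big(\sum_{i=1}^ku_i\Big)\le(5+e)\frac k{m_{s+1}},
 \qquad\text{\em where }\ e=\sum_{i=1}^k|\la u_i,P_i(-\zeta)\ra| . \]

{\em Proof } The $u_i$ form a R.I.S. at $\zeta$. We show that $p_{\zeta,s}(u_J)\le4+e$ for every $J$. Together with Lemma 6(a) for $h>s$, this allows us to apply Lemma 6(b) with $j=s$, $\theta=1/m_{s+1}$ and $K=4+e$, which gives the result.

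Let $(P'_r)$ be an $s$-special sequence active at $\zeta$, with weights $\sigma_r'$, and let $E$ be an interval. Let $r_0$ be the first index with $P'_{r_0}\ne P_{r_0}$, and put $r_0=k+1$ if there is none. We estimate the terms $\la Eu_i,P'_r(-\zeta)\ra$ for $i\in J$. By (\ref{active}), each has modulus at most $p_{\zeta,\sigma'_r}(u_i)\le1$.

If $r<r_0$, only $i=r$ contributes. The term is then $0$ or $\la u_r,P_r(-\zeta)\ra$, except for at most two values of $r$ for which $E$ cuts $I_r$. So these terms contribute at most $2+e$.

If $r\ge r_0$, the injectivity of $\sigma$ shows that $\sigma'_r\ne\sigma_i$, unless $r=i=r_0$. That one term contributes at most $1$. By exactness, every other term is at most $1/m_{\min(\sigma'_r,\sigma_i)}\le k^{-2}$, and there are at most $k^2$ of them. The total is at most $4+e$. \hfill$\square$

\section{$X$ is hereditarily indecomposable}

Let $Y$ and $Z$ be infinite dimensional real-linear subspaces of $X$. We have to find $y\in Y$ and $z\in Z$ for which $\|y-z\|/\|y+z\|$ is arbitrarily small. The coordinates form a bimonotone finite dimensional decomposition of $X$, over $\R$ as well as over $\C$. By the usual perturbation argument, we may therefore assume that $Y$ and $Z$ are block subspaces.

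Fix an odd $s$ and put $k=n_s$. We build an $s$-special sequence $P_1,\dots,P_k$, together with functions $F_i,G_i$ and intervals $I_i$.

\paragraph{First step}
Let $\sigma_1=\sigma(s)$. By Lemma 7 with $j=\sigma_1$, choose a pair $F_1^Y,G_1^Y$ for $Y$, and then a pair $F_1^Z,G_1^Z$ for $Z$ lying beyond it. Let $I_1$ be a finite interval containing the four ranges. The analytic functions
\[ h^Y(\zeta)=\la F_1^Y(\zeta),G_1^Y(-\zeta)\ra,\qquad h^Z(\zeta)=\la F_1^Z(\zeta),G_1^Z(-\zeta)\ra \]
are bounded by $1$, and their values at $0$ are at least $c$. Define
\[ F_1=\frac12(F_1^Y-F_1^Z),\qquad
 G_1(\zeta)=\frac14\Big(h^Z(-\zeta)\,G_1^Y(\zeta)+h^Y(-\zeta)\,G_1^Z(\zeta)\Big). \]
The following properties then hold for $i=1$:
\begin{itemize}
\item[(i)] $F_i$ and $2G_i$ belong to $\mathcal E_{\sigma_i}$, and their ranges lie in $I_i$;
\item[(ii)] $\la F_i(\zeta),G_i(-\zeta)\ra=0$ identically;
\item[(iii)] $\la F_i^Y(0)+F_i^Z(0),G_i(0)\ra\ge c^2/2$;
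\item[(iv)] $\E_A|\la G_i(\zeta),G_i(-\zeta)\ra|\le1/(2k)$.
\end{itemize}
Indeed, the pairing in (ii) equals $\frac18(h^Yh^Z-h^Zh^Y)$, and the one in (iii) equals $\frac12h^Y(0)h^Z(0)$. By Lemma 7, the mean in (iv) is at most $4\cdot\frac2{16}\,n_{\sigma_i}^{-1/2}$, and $n_{\sigma_i}\ge k^2$.

Polynomials are dense in $H^1$. So there are infinitely many $P_1\in\mathcal P$ with $\ran P_1\subset I_1$ which satisfy, for $i=1$,
\begin{itemize}
\item[(v)] $m_{\sigma_i}\,\E_A|P_i(-\zeta)-G_i(-\zeta)|_1\le k^{-2}$.
\end{itemize}
Since $\sigma$ is injective, we can choose $P_1$ among them so that $\sigma_2=\sigma(s,P_1)$ satisfies $\sigma_2>\sigma_1$ and $m_{\sigma_2}\ge\max I_1$.

\paragraph{Iteration}
We repeat this step beyond $I_1$ with $j=\sigma_2$, and so on. After $k$ steps, (i)--(v) hold for every $i$, and the $P_i$ and $I_i$ satisfy the hypotheses of Lemma 8. Put
\[ y=\sum_iF_i^Y(0)\in Y,\qquad z=\sum_iF_i^Z(0)\in Z,\qquad F=\sum_iF_i,\qquad G=\sum_iG_i . \]
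For $\zeta\in A$, let
\[ \Delta(\zeta)=\sum_im_{\sigma_i}|P_i(-\zeta)-G_i(-\zeta)|_1 . \]
By (v), $\E_A\Delta\le1/k$. By (E3), $|F|_2^2\le k$ and $|G|_2^2\le k$ almost everywhere on $B$.

\paragraph{Estimation of $\|y-z\|$}
Apply Lemma 8 to $u_i=F_i(\zeta)$. Since $|u_i|_\infty\le1$, property (ii) gives $e\le\Delta(\zeta)$. Hence
\[ \E_A\,p_\zeta(F(\zeta))\le\frac{6k}{m_{s+1}} . \]
On the opposite arc, (\ref{dualsum}) with the even index $s+1$ gives $p_\zeta^*(F(-\zeta))\le m_{s+1}$. By Lemma 1(c), $\|F(0)\|^4\le6k^2$. As $y-z=2F(0)$,
\begin{equation}\label{minus}
 \|y-z\|\le4\sqrt k .
\end{equation}

\paragraph{Estimation of $\|y+z\|$}
We bound the norm of $G(0)$, and use it as a functional. Apply Lemma 8 to $u_i=G_i(\zeta)$. This time
\[ e\le\Delta(\zeta)+\sum_i|\la G_i(\zeta),G_i(-\zeta)\ra| . \]
By (iv), the mean of the right-hand side over $A$ is at most $1$. Hence
\[ \E_A\,p_\zeta(G(\zeta))\le\frac{6k}{m_{s+1}} . \]

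On the opposite arc, the special sequence improves on (\ref{dualsum}). Suppose first that $\Delta(\zeta)<1/2$. Since $p^*_{\zeta,\sigma_i}\le m_{\sigma_i}|\cdot|_1$, property (i) gives
\[ p^*_{\zeta,\sigma_i}(P_i(-\zeta))\le\tfrac12+\Delta(\zeta)<1 . \]
So $(P_i)$ is active at $\zeta$. Therefore $p_\zeta^*(\sum_iP_i(-\zeta))\le m_s$, and $p_\zeta^*(G(-\zeta))\le m_s+\Delta(\zeta)$. If instead $\Delta(\zeta)\ge1/2$, the triangle inequality gives $p_\zeta^*(G(-\zeta))\le k\le2k\Delta(\zeta)$. Thus
\[ \E_A\,p_\zeta^*(G(-\zeta))\le m_s+2k\,\E_A\Delta\le2m_s . \]
By Lemma 1(c) and (\ref{param}),
\[ \|G(0)\|^4\le\frac{12k^2m_s}{m_{s+1}}\le\frac{12k^2}{m_s} . \]
By (iii), $\la y+z,G(0)\ra\ge kc^2/2$. Proposition 1 now gives
\begin{equation}\label{plus}
 \|y+z\|\ge\frac{c^2}4\,m_s^{1/4}\sqrt k .
\end{equation}

\paragraph{Conclusion}
By (\ref{minus}) and (\ref{plus}),
\[ \|y-z\|\le16\,c^{-2}\,m_s^{-1/4}\,\|y+z\| . \]
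The odd integer $s$ can be taken as large as we wish. So $X$ is hereditarily indecomposable over $\R$, and hence over $\C$. This completes the proof of the Theorem. \hfill$\square$

\medskip
The two versions of $X$ are different, because the symmetry of the form cannot be changed. Call a bounded bilinear form on $X$ {\em non-degenerate} if it induces an isomorphism of $X$ onto $X^*$.

\paragraph{Corollary}
{\em If $V=\C^2$, then $X$ is isometric to its dual but carries no non-degenerate symmetric complex-bilinear form. If $V=\C$, then $X$ carries no non-degenerate alternating one.}

\medskip
{\em Proof } Identify $X^*$ with $X$. A non-degenerate form can be written $\la Tx,y\ra$, with $T$ an automorphism of $X$. If its symmetry is opposite to that of $\la\cdot,\cdot\ra$, then $T^*=-T$. By \cite{GM}, every operator on a complex H.I. space is a strictly singular perturbation of some $\lambda I$. So the essential spectrum of $T$ is $\{\lambda\}$, and $\lambda\ne0$ since $T$ is invertible. But $T^*$ has the same essential spectrum as $T$, which forces $\lambda=-\lambda$. \hfill$\square$

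\end{document}
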